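\documentclass{elsarticle}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}_{1,\infty}}
\newcommand{\cL}{\mathcal{L}_{1,\infty}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Heat kernel formulae for arbitrary traces on operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the heat kernel formula of Sukochev and Zanin from Dixmier traces on $\cM$ to all traces, continuous or not, on all ideals of compact operators. The traces correspond bijectively to dilation invariant functionals on a function space, and the classical formula holds whenever the heat kernel function belongs to that space. An example shows that this proviso cannot be dropped. On $\cM$ we determine exactly which test functions and which generalised limits may be used for positive traces.
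\end{abstract}

\maketitle

\section{Introduction}

Singular traces are hard to evaluate from their definition, and in noncommutative geometry they are often computed from the ordinary trace of a heat semigroup \cite{Connes}. Let $\cN$ be $B(H)$ with its standard trace $\tau$, or a diffuse von Neumann algebra with an infinite semifinite trace $\tau$. For a positive $\tau$-compact operator $A$, an operator $B\in\cN$ and a function $f$ with $f(0)=0$, put
\begin{equation}\label{hdef}
h_{f,A,B}(t)=\frac1t\tau(f(tA)B),\qquad c(f)=\int_0^\infty f(s)\frac{ds}{s^2}.
\end{equation}
The classical heat kernel is the case $f=w_q$, where $w_q(s)=\exp(-s^{-q})$ and $q>0$. Here $c(w_q)=\Gamma(1+1/q)$. The usual setting is the Dixmier ideal $\cM$, defined by $\int_0^t\mu(s,A)ds=O(\log t)$, or the smaller ideal $\cL$, defined by $\mu(t,A)=O(1/t)$. Given a generalised limit $\gamma$, one sets
$$\xi_{\gamma,B,f}(A)=(\gamma\circ M)(h_{f,A,B}),\qquad \xi_\gamma=\xi_{\gamma,1,w_q},\qquad (Mh)(t)=\frac1{\log t}\int_1^th(s)\frac{ds}s .$$

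Following work in \cite{CPS,BF,CRSS}, and in response to a question of Benameur and Fack \cite{BF}, Sukochev and Zanin \cite[Theorem 49]{SZ} proved that
\begin{equation}\label{SZformula}
\xi_{\omega,B,f}(A)=\frac{c(f)}{\Gamma(1+1/q)}\,\xi_\omega(AB),\qquad 0\le A\in\cM,\quad B\in\cN .
\end{equation}
Their hypotheses are that $\omega$ is a dilation invariant generalised limit and that $f\in C^2[0,\infty)$ is bounded with $f(0)=f'(0)=0$. They also showed that, up to a constant, the $\xi_\omega$ are exactly the fully symmetric functionals on $\cM$ \cite[Theorems 22 and 31]{SZ}, that is, the Dixmier traces \cite{KSS}. We now go through the restrictions in \eqref{SZformula} and describe what replaces each of them.

The first restriction concerns the trace and the ideal. Even on $\cM$ there are continuous traces which are not fully symmetric \cite{KS}, and \eqref{SZformula} does not reach them. The later heat kernel formulae of \cite{SUZ}, and of \cite{GS} on a class of Marcinkiewicz ideals, are again formulae for Dixmier traces. On $\cL$, heat kernel estimates are used in \cite{CRSZ} to show that all normalised traces agree on a given operator. We attach to an \emph{arbitrary} ideal $\cI$ a space $X^\infty$ of smooth functions on $(0,\infty)$. In Theorems \ref{smooth} and \ref{main} we construct a bijection between \emph{all} dilation invariant linear functionals $\theta$ on $X^\infty$ and \emph{all} symmetric functionals $\varphi$ on $\cI$ (for $B(H)$, all traces), such that
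\begin{equation}\label{intro main}
\theta\Big(t\mapsto\frac1t\tau\big(\exp(-(tA)^{-q})B\big)\Big)=\Gamma\Big(1+\frac1q\Big)\varphi(AB).
\end{equation}
This holds for every $B\in\cN$ and every positive $A\in\cI$ such that $h_{w_q,A,1}\in X^\infty$. No norm, continuity or positivity is involved, and general $f$ are allowed as well. On a quasi-Banach ideal the condition on $A$ is automatic if and only if the upper Boyd index is finite (Proposition \ref{boyd}). In general, finiteness of the heat kernel function is not a substitute for it (Theorem \ref{counter}). On $\cL$ we obtain every positive normalised trace from a dilation invariant generalised limit, with no Ces\`aro operator (Corollary \ref{weak}).

The second restriction concerns $f$. Suppose only that $f$ is Borel and that the integral $c(f)$ converges absolutely. Theorem \ref{positive} shows that the formula holds for all positive traces on $\cM$ as soon as its left hand side is defined, in the sense that $t\mapsto\|f(tA)\|_1$ is locally integrable for all $A$. It also shows that this happens if and only if
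\begin{equation}\label{T}
\sum_{n\ge1}\ \sup_{m\ge n}\int_{2^{-m}}^{2^{1-m}}|f(s)|\frac{ds}{s^2}<\infty .
\end{equation}
For discontinuous traces the threshold is different. The condition $\int_0^\infty|f(s)\log s|s^{-2}ds<\infty$ is then sufficient, and for $f\ge0$ it is necessary (Theorem \ref{alltraces}).

The third restriction concerns the generalised limit. In \cite[Section 5]{SZ}, the description of all $\gamma$ for which $\xi_\gamma$ is linear was left aside as probably difficult. Theorem \ref{limits} gives this description: $\xi_\gamma$ is linear, and \eqref{SZformula} holds for $\gamma$, if and only if $\gamma$ vanishes on every set $\bigcup_k[t_k,2t_k]$ with $t_1\ge2$ and $t_{k+1}\ge t_k^2$.

Our correspondence is modelled on that of Pietsch \cite{Pi} between traces and shift invariant functionals; see \cite{SSUZ,LU,PT} for its versions on $\cL$, in semifinite algebras and on weak Lorentz ideals. Pietsch cuts an operator at prescribed ranks. The heat kernel cuts it at prescribed norms, so we exchange the roles of the two. For $B(H)$, the fact behind this exchange is Kalton's form \cite{K} of the commutator theorem of \cite{DFWW}. A formula of Meisters \cite{Me} is what allows $\theta$ to be discontinuous.

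\section{Definitions and notation}

Throughout, either $\cN=B(H)$, with $H$ separable and infinite dimensional and $\tau$ the standard trace, or $\cN$ is diffuse and $\tau$ is a faithful normal semifinite trace with $\tau(1)=\infty$. Then $\cN$ contains a trace preserving copy $\cA$ of $\ell_\infty$ or of $L_\infty(0,\infty)$, respectively. We fix pairwise orthogonal projections $\pi_k\in\cA$ of trace one and write $\diag(a_k)=\sum_{k\ge1}a_k\pi_k$.

Let $e^T$ be the spectral measure of a self-adjoint operator $T$. For $T\in\cN$ put
$$d_T(\lambda)=\tau(e^{|T|}(\lambda,\infty)),\qquad \rk T=d_T(0),\qquad n_T(t)=\frac1td_T\Big(\frac1t\Big).$$
The operator $T$ is $\tau$-compact if $d_T(\lambda)<\infty$ for all $\lambda>0$. Its singular value function \cite{FK} is determined by the rule that $\mu(s,T)\le\lambda$ if and only if $d_T(\lambda)\le s$. The rank is subadditive, $\rk T^*=\rk T$, $\rk(TB)\le\rk T$, and $|\tau(T)|\le\|T\|\rk T$.

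Self-adjoint $\tau$-compact operators $S,T$ are \emph{copies} of each other if $\mu(S_\pm)=\mu(T_\pm)$. Each such operator has a copy in $\cA$ supported in any given set of infinite measure. We write $S\oplus T$ for a sum of disjointly supported copies.

A \emph{symmetric ideal} is a nonzero linear space $\cI\subset\cN$ of $\tau$-compact operators such that $T\in\cI$ and $\mu(S)\le\mu(T)$ imply $S\in\cI$. Its positive cone is $\cI^+$. Taking direct sums shows that, for $T\in\cN$, $V\in\cI$ and $a\ge1$,
\begin{equation}\label{member}
d_T(\lambda)\le a\,d_V(\lambda/a)+a\ \text{ for all }\lambda>0\quad\Longrightarrow\quad T\in\cI .
\end{equation}
A linear functional $\varphi$ on $\cI$ is \emph{symmetric} if $\varphi(A)=\varphi(B)$ whenever $A,B\in\cI^+$ and $\mu(A)=\mu(B)$. For $B(H)$, the symmetric ideals are all the nonzero proper ideals, and the symmetric functionals are all the traces on them.

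On functions on $(0,\infty)$ we use the operators
$$(\sigma_sx)(t)=x(t/s),\qquad (Dx)(t)=tx'(t),\qquad (Px)(t)=\int_0^tx(s)\frac{ds}s .$$

\begin{defi}
Let $\cI$ be a symmetric ideal.
\begin{enumerate}[i)]
\item $X$ consists of the functions $x:(0,\infty)\to\mathbb C$ such that $|x(t)|\le Ct^\varepsilon$ for $t<1$ and $|x(t)|\le n_V(t)$ for $t\ge1$, with some $C,\varepsilon>0$ and $V\in\cI$.
\item $X^\infty$ consists of the smooth functions $x$ with $D^jx\in X$ for all $j\ge0$.
\item $Z$ consists of the measurable functions $h$ such that $t\mapsto\int_t^{2t}|h(s)|ds/s$ belongs to $X$. We put $Z_0=\{h\in Z:Ph\in X\}$.
\end{enumerate}
We write $x\equiv y$ if $|x-y|\le n_V$ on $[1,\infty)$ for some $V\in\cI$.
\end{defi}

The space $X$ is linear, since $n_{V\oplus W}=n_V+n_W$. It contains every $n_V$ with $V\in\cI$ and every bounded function with compact support in $(0,\infty)$. We have $n_V(s)\le a\,n_{aV}(t)$ for $t/a\le s\le at$. Hence, for $x\in X$, $h\in Z$ and $a>1$,
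\begin{equation}\label{local}
t\mapsto\sup_{t/a\le s\le at}|x(s)|\quad\text{and}\quad t\mapsto\int_{t/a}^{at}|h(s)|\frac{ds}s\quad\text{belong to }X .
\end{equation}
Thus all these spaces are dilation invariant, and the measurable elements of $X$ lie in $Z$. For $h\in Z$ we have $Ph(t)=O(t^\varepsilon)$ at zero, so $h\in Z_0$ if and only if $Ph\equiv0$.

A linear functional $\theta$ is \emph{dilation invariant} if $\theta\circ\sigma_s=\theta$ for all $s>0$. A linear functional on $Z$ is called \emph{invariant} if it vanishes on $Z_0$. A \emph{generalised limit} is a state on $L_\infty(0,\infty)$ which vanishes on the functions tending to $0$ at infinity. We also apply it to functions that are bounded only on $[2,\infty)$, ignoring their values on $(0,2)$.

All test functions $f$ are Borel and vanish at $0$. We write $h_{f,A}=h_{f,A,1}$ and $\|f\|_*=c(|f|)$.

\section{Preliminary results}

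The results of this section are known, at least in the main special cases. We include short proofs of the forms that we need. The first is the theorem of Kwapie\'n \cite{Kw}, whose complete proof, with the norm estimate, is in \cite{BBS}: a real function $x\in L_\infty(0,1)$ with zero mean equals $y\circ\alpha-y$, where $\alpha$ is measure preserving and $\|y\|_\infty\le2\|x\|_\infty$.

\begin{thm}\label{kwapien}
Let $x=x^*\in\cA$ be supported in a set $\Omega$ of finite measure, and let $\tau(x)=0$. Then $x=y-y'$, where $y,y'\in\cA$ are copies of each other, supported in $\Omega$, and $\|y\|\le2\|x\|$.
\end{thm}
\begin{proof}
The diffuse case is the theorem just quoted. In the discrete case, order the values of $x$ so that all partial sums have modulus at most $\|x\|$. Let $y$ be the sequence of partial sums and $y'$ its cyclic shift.
\end{proof}

The next theorem is a consequence of Meisters' formula for the derivative of the Dirac measure \cite{Me}.

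\begin{thm}\label{meisters}
There are $a,b>0$ such that every $x\in X^\infty$ satisfies $Dx=(x_1-\sigma_ax_1)+(x_2-\sigma_bx_2)$ for some $x_1,x_2\in X^\infty$.
\end{thm}
\begin{proof}
Let $\beta=\sqrt2$, so that $|1-e^{-2\pi in\beta}|\ge c/|n|$ for $n\ne0$. Dividing Fourier coefficients, we find a distribution $u$ on $\mathbb R/\mathbb Z$ with $(\delta_0-\delta_\beta)*u=\delta_0'$. Let $U_2$ be a compactly supported distribution on $\mathbb R$ with periodisation $u$. Then $W=\delta_0'-(\delta_0-\delta_\beta)*U_2$ has compact support and periodisation zero. Hence $U_1=\sum_{n\ge0}\delta_n*W=-\sum_{n<0}\delta_n*W$ has compact support, and
$$\delta_0'=(\delta_0-\delta_1)*U_1+(\delta_0-\delta_\beta)*U_2 .$$
Convolve this identity with $x$ in the variable $\log t$, and put $x_i=U_i*x$. The $U_i$ have finite order and compact support, so $x_i\in X^\infty$ by \eqref{local}.
\end{proof}

For $T\in\cI$ put $S_T(t)=\tau(Te^{|T|}(1/t,\infty))$. We say that a family $(T_t)_{t\ge1}$ in $\cN$ \emph{approximates} $T$ if $\|T-T_t\|\le C/t$ and $\rk T_t\le d_V(1/t)$ for some $C>0$ and $V\in\cI$. The following lemma uses Pietsch's argument for dyadic representations; compare also \cite[Lemma 2.4]{K}.

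\begin{lem}\label{approx}
If $(T_t)$ approximates $T$, then $\tau(T_t)\equiv S_T(t)$. The map $T\mapsto S_T$ is linear modulo $\equiv$, and $S_{T^*}\equiv\overline{S_T}$. For $A\in\cI^+$ and $B\in\cN$,
\begin{equation}\label{SAB}
S_{AB}(t)\equiv\tau(Ae^A(1/t,\infty)B),\qquad S_A(t)\equiv\tau((A-1/t)_+)=Pn_A(t).
\end{equation}
\end{lem}
\begin{proof}
The family $Te^{|T|}(1/t,\infty)$ approximates $T$. The difference of two approximating families has norm $O(1/t)$ and rank at most $d_V(1/t)$ for some $V\in\cI$, so its trace is $\equiv0$. Approximating families may be added, multiplied by a fixed operator, and replaced by their adjoints. Finally, $(A-1/t)_+$ approximates $A$, and $Pn_A(t)=\int_{1/t}^\infty d_A(\lambda)d\lambda=\tau((A-1/t)_+)$.
\end{proof}

For normal operators in $B(H)$ the next result is contained in \cite[Theorem 3.1]{K}, which rests on \cite{DFWW}. For its continuous analogues see \cite{FiK,DK}.

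\begin{thm}\label{kernel}
If $T\in\cI$ and $S_T\equiv0$, then $\varphi(T)=0$ for every symmetric functional $\varphi$ on $\cI$.
\end{thm}
\begin{proof}
By Lemma \ref{approx} we may take $T$ self-adjoint. Passing to a copy, we assume that $T\in\cA$ and that the complement of its support has infinite measure. Choose $V\in\cI^+$ with $d_T\le d_V$ and $|S_T|\le n_V$ on $[1,\infty)$. Put $\lambda_{-1}=\|V\|$ and $\lambda_k=\mu(2^k,V)$ for $k\ge0$, and let
$$E_k=e^{|T|}(\lambda_k,\infty),\qquad s_k=\tau(TE_k),\qquad k\ge-1 .$$
Then $E_{-1}=0$, $\tau(E_k)\le d_V(\lambda_k)\le2^k$ and $T=\sum_{k\ge0}T(E_k-E_{k-1})$.

We have $|s_k|\le C2^k\lambda_k$. Indeed, if $0<\lambda_k\le1$, then $|s_k|\le n_V(1/\lambda_k)\le2^k\lambda_k$. If $\lambda_k>1$, then $|s_k|\le2^k\|T\|$. If $\lambda_k=0$, then $V$ has finite rank and $s_k=\lim_{t\to\infty}S_T(t)=0$.

Suppose that $y_k\in\cA$, $k\ge0$, are disjointly supported, with $\rk y_k\le2^{k+1}$ and $\|y_k\|\le C\lambda_{k-1}$. We claim that $y=\sum_ky_k\in\cI$. For $k\ge1$, the inequality $\lambda_{k-1}>\lambda$ means that $2^{k-1}<d_V(\lambda)$. Hence $d_y(C\lambda)\le2+8d_V(\lambda)$, and \eqref{member} proves the claim.

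Choose pairwise disjoint projections $u_k\in\cA$, disjoint from $T$, with $\tau(u_k)=2^k$. The operators
$$Q=\sum_{k\ge0}2^{-k}s_ku_k,\qquad Q'=\sum_{k\ge0}2^{-k-1}s_ku_{k+1}$$
lie in $\cI$ by the claim. Since $2Q'$ is a copy of $Q\oplus Q$, we have $\varphi(Q')=\varphi(Q)$. Moreover,
$$T-Q+Q'=\sum_{k\ge0}x_k,\qquad x_k=T(E_k-E_{k-1})+2^{-k}(s_{k-1}-s_k)u_k .$$
The $x_k$ are disjointly supported, with $\tau(x_k)=0$, $\rk x_k\le2^{k+1}$ and $\|x_k\|\le C'\lambda_{k-1}$. Write $x_k=y_k-y_k'$ as in Theorem \ref{kwapien}. The sums $\sum y_k$ and $\sum y_k'$ lie in $\cI$ by the claim, and they are copies of each other. Therefore $\varphi(T)=\varphi(T-Q+Q')=0$.
\end{proof}

\section{Every symmetric functional comes from a dilation invariant functional}

In this section $\cI$ is an arbitrary symmetric ideal. We first show that every function in $Z$ is accounted for by an operator.

\begin{lem}\label{onto}
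For every $h\in Z$ there is $T\in\cI$ with $S_T\equiv Ph$. If $h\ge0$, then $T$ can be chosen positive.
\end{lem}
\begin{proof}
Choose $V\in\cI^+$ with $d_V(1)>\int_0^1|h|ds/s$ and $\int_t^{2t}|h|ds/s\le n_V(t)$ for $t\ge1$. Put
$$E_n=e^V(2^{-n},\infty),\qquad b_0=Ph(1),\qquad b_n=Ph(2^n)-Ph(2^{n-1})\quad(n\ge1).$$
Then $|b_n|\le2^{1-n}\tau(E_n)$ for all $n\ge0$. Define
$$T=\sum_{n\ge0}\frac{b_n}{\tau(E_n)}E_n,\qquad T_t=\sum_{2^n\le t}\frac{b_n}{\tau(E_n)}E_n .$$
The operator $T$ is a function of $V$ and $|T|\le4V$, so $T\in\cI$. It is positive if $h\ge0$. The projections $E_n$ increase, so $\rk T_t\le d_V(1/t)$. Also $\|T-T_t\|\le4/t$. For $2^N\le t<2^{N+1}$ we have $\tau(T_t)=Ph(2^N)$ and
$$|Ph(t)-Ph(2^N)|\le n_V(2^N)\le2n_V(t).$$
Lemma \ref{approx} gives $S_T\equiv Ph$.
\end{proof}

\begin{thm}\label{bijection}
The rule
\begin{equation}\label{rule}
\Theta(h)=\varphi(T)\quad\text{whenever }h\in Z,\ T\in\cI\text{ and }Ph\equiv S_T
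\end{equation}
defines a linear bijection between the symmetric functionals $\varphi$ on $\cI$ and the invariant functionals $\Theta$ on $Z$. We have $\varphi(A)=\Theta(n_A)$ for $A\in\cI^+$, and $\Theta$ is positive if and only if $\varphi$ is.
\end{thm}
\begin{proof}
Every $T\in\cI$ is a linear combination of positive operators in $\cI$. By Lemma \ref{approx} there is $h\in Z$ with $Ph\equiv S_T$, and it is unique modulo $Z_0$. This defines a linear map $\Lambda:\cI\to Z/Z_0$ with $\Lambda(A)=n_A+Z_0$ for $A\ge0$. It is onto by Lemma \ref{onto}.

If $\Theta$ is invariant, then $\Theta\circ\Lambda$ is symmetric, since $n_A$ depends only on $\mu(A)$. Conversely, a symmetric functional vanishes on $\ker\Lambda$ by Theorem \ref{kernel}, so it factors uniquely through $\Lambda$. The assertion on positivity follows from $n_A\ge0$ and Lemma \ref{onto}.
\end{proof}

On smooth functions, invariance is the same as dilation invariance.

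\begin{thm}\label{smooth}
Restriction is a bijection from the invariant functionals $\Theta$ on $Z$ onto the dilation invariant linear functionals $\theta$ on $X^\infty$. The functional $\theta$ is positive if and only if $\Theta$ is.
\end{thm}
\begin{proof}
For $h\in Z$ we have $P(\sigma_sh-h)(t)=\int_t^{t/s}h(u)du/u$, so $\sigma_sh-h\in Z_0$ by \eqref{local}. Thus invariant functionals are dilation invariant.

Fix a smooth $\rho\ge0$ supported in $[1/2,2]$ with $\int\rho(s)ds/s=1$, and put $\rho*h=\int\rho(s)\sigma_sh\,ds/s$. At the point $t$, each of the functions $D^j(\rho*h)$ and $P(\rho*h-h)$ is bounded by a multiple of $\int_{t/2}^{2t}|h|ds/s$. Hence $\rho*h\in X^\infty$ and $\rho*h-h\in Z_0$. It follows that $Z=X^\infty+Z_0$ and $\Theta(h)=\Theta(\rho*h)$. This proves injectivity and the assertion on positivity.

For surjectivity it remains to show that a dilation invariant $\theta$ vanishes on $X^\infty\cap Z_0$. If $h$ lies in this space, then $x=Ph\in X^\infty$ and $h=Dx$. Theorem \ref{meisters} gives $\theta(h)=0$.
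\end{proof}

From now on, $\varphi$, $\Theta$ and $\theta$ denote functionals corresponding to one another under Theorems \ref{bijection} and \ref{smooth}.

\section{Reduction theorem on an arbitrary ideal}

Let $\|f\|_*<\infty$. Put $F(s)=\int_0^sf(u)u^{-2}du$ and $g(s)=s\big(F(s)-c(f)\chi_{(1,\infty)}(s)\big)$. Thus
\begin{equation}\label{gbound}
\frac{|g(s)|}s\le\int_0^s|f(u)|\frac{du}{u^2}\quad(s\le1),\qquad \frac{|g(s)|}s\le\int_s^\infty|f(u)|\frac{du}{u^2}\quad(s>1).
\end{equation}
For $A\in\cI^+$, the measure $\Delta\mapsto\tau(e^A(\Delta)B)$ is dominated by $\|B\|\tau(e^A(\Delta))$. In particular, $|h_{f,A,B}|\le\|B\|h_{|f|,A}$. If $0\le a<t$ and $\int_a^th_{|f|,A}ds/s<\infty$, then Fubini's theorem gives
\begin{equation}\label{fubini}
\int_a^th_{f,A,B}(s)\frac{ds}s=\tau\big(A(F(tA)-F(aA))B\big).
\end{equation}
By the definition of $g$,
\begin{equation}\label{split}
AF(tA)=c(f)Ae^A(1/t,\infty)+\frac1tg(tA).
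\end{equation}

\begin{defi}
A \emph{gauge} is a bounded nondecreasing function $w:[0,\infty)\to[0,\infty)$ such that $w(as)\le Ca^pw(s)$ for $0\le a,s\le1$, with some $C$ and some $p>1$. An operator $A\in\cI^+$ is \emph{$w$-regular} if there is $V\in\cI$ with $\tau(w(tA))\le d_V(1/t)$ for all $t\ge1$.
\end{defi}

The functions $w_q$, $\min\{1,s^p\}$ with $p>1$, and $\chi_{(\delta,\infty)}$ with $\delta>0$ are gauges. By monotonicity, the defining inequality of a gauge extends to $s\le R$ with a constant depending on $R$. So $h_{w,A}(t)\le Ct^{p-1}\tau(w(A))$ for $t\le1$, and $A$ is $w$-regular if and only if $h_{w,A}\in X$. It also follows that $s\mapsto Cw(Cs)$ is a gauge with the same regular operators.

The following theorem is our main result.

\begin{thm}\label{main}
Let $\varphi$ be any symmetric functional on any symmetric ideal $\cI$. Let $w$ be a gauge, let $A\in\cI^+$ be $w$-regular and let $B\in\cN$.
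\begin{enumerate}[i)]
\item If $|f|\le w$, then $h_{f,A,B}\in X$ and $\Theta(h_{f,A,B})=c(f)\varphi(AB)$.
\item If $f$ is smooth on $(0,\infty)$ and $|D^jf(s)|\le C_jw(C_js)$ for all $j\ge0$, then $h_{f,A,B}\in X^\infty$ and $\theta(h_{f,A,B})=c(f)\varphi(AB)$.
\end{enumerate}
In particular, an operator $A\in\cI^+$ is $w_q$-regular if and only if $h_{w_q,A}\in X^\infty$, and in that case \eqref{intro main} holds for every $B\in\cN$.
\end{thm}
\begin{proof}
i) We have $|h_{f,A,B}|\le\|B\|h_{w,A}\in X$. By \eqref{fubini} with $a=0$ and \eqref{split},
$$Ph_{f,A,B}(t)=c(f)\tau(Ae^A(1/t,\infty)B)+h_{g,A,B}(t).$$
By \eqref{gbound}, for $s\le1$,
$$|g(s)|\le Csw(s)\int_0^s\Big(\frac us\Big)^p\frac{du}{u^2}=\frac C{p-1}w(s),$$
while $|g(s)|\le\|w\|_\infty$ for $s>1$. Hence $|h_{g,A,B}|\le C'\|B\|(h_{w,A}+n_A)\equiv0$. Now \eqref{SAB} gives $Ph_{f,A,B}\equiv c(f)S_{AB}$, and \eqref{rule} applies.

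ii) Dominated convergence gives $D^jh_{f,A,B}=h_{(D-1)^jf,A,B}$. Apply i) to these functions, with gauges of the form $Cw(C\,\cdot)$.

Finally, $D^jw_q(s)$ is $w_q(s)$ times a polynomial in $s^{-q}$. So $|D^jw_q(s)|\le C_jw_q(2s)$, and ii) applies to $f=w=w_q$.
\end{proof}

Every $A\in\cI^+$ is $\chi_{(\delta,\infty)}$-regular. Thus, for bounded $f$ vanishing near zero, part i) holds with no condition on $A$. We next determine when the same is true of $w_q$ on a quasi-Banach ideal.

Suppose that $\cI$ is complete in a quasi-norm such that $\mu(S)\le\mu(T)$ implies $\|S\|_\cI\le\|T\|_\cI$. The positive cone is then closed. By the Aoki--Rolewicz theorem, a series converges if the quasi-norms of its terms decay geometrically. For $m\in\mathbb N$ put
$$A_{[m]}=\diag(\mu(mk,A))_{k\ge1},\qquad\beta(m)=\sup\{\|A_{[m]}\|_\cI:\ A\in\cI^+,\ \|A\|_\cI\le1\}.$$
The function $\beta$ is nonincreasing and bounded by $1$. The \emph{upper Boyd index is finite} if $\beta(m)=O(m^{-1/r})$ for some $r>0$.

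\begin{prop}\label{boyd}
Let $\cI$ be a quasi-Banach ideal as above and let $q>0$. Every $A\in\cI^+$ is $w_q$-regular if and only if the upper Boyd index is finite. If $\beta(m)=O(m^{-1/r})$ and $p>\max\{1,r\}$, then every $A\in\cI^+$ is $\min\{1,s^p\}$-regular.
\end{prop}
\begin{proof}
We start with the last assertion. Fix $p'\in(r,p)$ and put $m_j=\lceil2^{jp'}\rceil$. The series $V=\sum_{j\ge0}2^jA_{[m_j]}$ converges in $\cI$. Since $d_{A_{[m]}}\ge d_A/m-1$ and $V\ge2^jA_{[m_j]}$, we have $d_A(2^{-j}/t)\le m_j(d_V(1/t)+1)$. Therefore
$$\tau(\min\{1,(tA)^p\})\le\sum_{j\ge0}2^{-(j-1)p}d_A(2^{-j}/t)\le C(d_V(1/t)+1).$$
This proves the last assertion. As $w_q(s)\le C\min\{1,s^p\}$, it also proves sufficiency.

We have $A_{[2mn]}\le(A_{[m]})_{[n]}$, so $\beta(2mn)\le\beta(m)\beta(n)$. If the index is not finite, it follows that $\beta(m)=1$ for every $m$. Put $m_j=\lceil j/w_q(4^{-j})\rceil$ for $j\ge1$. Choose $A_j\in\cI^+$ with $\|A_j\|_\cI\le1$ and $\|(A_j)_{[m_j]}\|_\cI\ge1/2$. The operator $A=\sum_j2^{-j}A_j$ satisfies $\|A_{[m_j]}\|_\cI\ge2^{-j-1}$.

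Suppose that $A$ is $w_q$-regular, with $V$ as in the definition. Then
$$w_q(4^{-j})d_A(4^{-j}\lambda)\le d_V(\lambda),\qquad 0\le\lambda\le1 .$$
Take $\lambda=\min\{1,\mu(k,V)\}$. For $j\ge d_V(1)$ and all $k\ge1$ we have $d_V(\lambda)\le jk$, whence $\mu(m_jk,A)\le4^{-j}\mu(k,V)$. Thus $\|A_{[m_j]}\|_\cI\le4^{-j}\|V\|_\cI$ for large $j$, a contradiction.
\end{proof}

The index is finite for all Schatten and weak Schatten ideals with a finite exponent, and for $\cM$. For $\cL$, the theorem applies directly to generalised limits. Call $\varphi$ \emph{normalised} if $\varphi(\diag(1/k))=1$.

\begin{cor}\label{weak}
For every dilation invariant generalised limit $\omega$ there is a positive normalised symmetric functional $\varphi_\omega$ on $\cL$ such that
$$\omega\Big(\frac1t\tau(f(tA)B)\Big)=c(f)\varphi_\omega(AB),\qquad A\in\cL^+,\quad B\in\cN,$$
for $f=w_q$ and for all Schwartz functions $f$ with $f(0)=f'(0)=0$. Every positive normalised symmetric functional on $\cL$ is of the form $\varphi_\omega$.
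\end{cor}
\begin{proof}
For this ideal, $x\equiv0$ means that $x$ is bounded on $[1,\infty)$. Also $\beta(m)=O(1/m)$. Apply Theorem \ref{main} ii) with $\theta=\omega|_{X^\infty}$ and $w(s)=\min\{1,s^2\}$. Since $S_{\diag(1/k)}\equiv P\chi_{[1,\infty)}$, the functional $\varphi_\omega$ is normalised.

Conversely, let $\varphi$ be positive and normalised, and put $\omega(x)=\Theta(x\chi_{[1,\infty)})$ for $x\in L_\infty$. The functional $\Theta$ is positive and dilation invariant, and it vanishes on the elements of $Z$ with bounded support. So $\omega$ is a dilation invariant generalised limit which agrees with $\theta$ on $X^\infty$.
\end{proof}

Not every positive normalised trace on $\cL$ is a Dixmier trace \cite{SSUZ}. So, when the operator $M$ is absent, $\varphi_\omega$ cannot in general be replaced by a Dixmier trace.

\section{A counterexample}

It is natural to hope that \eqref{intro main} extends, with a suitable positive $\theta$ on a larger space, to all $A$ whose heat kernel function is finite. This would force a positive $\varphi$ to respect the pointwise order of heat kernel functions. The following theorem rules this out.

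\begin{thm}\label{counter}
Let $q>0$. There are a symmetric ideal $\cI$, a positive symmetric functional $\varphi$ on it, and $A_1,A_2\in\cI^+$ with the following properties. The function $h_{w_q,A}$ is finite for every $A\in\cI^+$, and
$$h_{w_q,A_1}(t)\le h_{w_q,A_2}(t)\ \text{ for all }t>0,\qquad\varphi(A_1)=1,\qquad\varphi(A_2)=0 .$$
\end{thm}
\begin{proof}
Write $w=w_q$ and $c=c(w)$. Let $A_1=\diag(1/k)$. Then $\tau(w(tA_1))\le ct$ for all $t$, and $\tau(w(tA_1))\le N_0w(t)$ for $t\le1$, with some integer $N_0$. Put $t_0=1$ and $t_1=2$. For $j\ge1$ define recursively
$$N_j=\Big\lceil\frac{ct_j}{w(t_{j-1}/t_j)}\Big\rceil,\qquad K_j=N_0+\dots+N_j,\qquad t_{j+1}=\max\{t_j^2,e^{jK_j}\}.$$
Let $A_2$ be diagonal, with the eigenvalue $1/t_j$ repeated $N_j$ times for each $j\ge0$.

For $t\le1$ we have $\tau(w(tA_2))\ge N_0w(t)$. For $t_{j-1}\le t\le t_j$ we have $\tau(w(tA_2))\ge N_jw(t_{j-1}/t_j)\ge ct$. This proves the inequality between the heat kernel functions. If $t_{j-1}\ge2t$, then $t_j/t_{j-1}\ge t_j^{1/2}$ gives
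$$N_jw(t/t_j)\le(ct_j+1)\exp\big(-(2^q-1)t_j^{q/2}\big).$$
Hence $\tau(w(tA_2))<\infty$ for every $t$.

Let $\cI$ consist of all $V$ such that $d_V(\lambda)\le a\,d_{A_1\oplus A_2}(\lambda/a)$ for all $\lambda>0$, with some $a\ge1$. This is a symmetric ideal, and all its positive elements have finite heat kernel functions. Put $r_j=t_{j+1}^{1/2}$, so that $K_j=o(\log r_j)$. For $V\in\cI$ and large $j$,
$$n_V(t)\le a^2+\frac{aK_j}t,\qquad1\le t\le r_j .$$
Therefore $n_V(r_j)=o(\log r_j)$ and $Pn_V(r_j)=O(\log r_j)$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. By Lemma \ref{approx}, the formula
$$\varphi(T)=\lim_{j\to\mathcal U}\frac{S_T(r_j)}{\log r_j}$$
defines a positive symmetric functional on $\cI$. Clearly $\varphi(A_1)=1$. Since $S_{A_2}(r_j)\le K_j$, we have $\varphi(A_2)=0$.
\end{proof}

\section{The exact classes of test functions on $\cM$}\label{sec test}

In the rest of the paper $\cI=\cM$. We first identify the function spaces.

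\begin{lem}\label{spaces}
\begin{enumerate}[i)]
\item A positive $\tau$-compact $A\in\cN$ lies in $\cM$ if and only if $S_A(t)=O(\log t)$ as $t\to\infty$.
\item We have $x\equiv0$ if and only if $\sum_{n=0}^N\sup_{[2^n,2^{n+1}]}|x|\le CN$ for all $N\ge1$ and some $C$.
\item We have $h\chi_{[1,\infty)}\in Z$ if and only if $M|h|$ is bounded on $[2,\infty)$.
\end{enumerate}
\end{lem}
\begin{proof}
i) The identity
$$Pn_A(t)=\tau((A-1/t)_+)=\sup_{s\ge0}\Big(\int_0^s\mu(u,A)du-\frac st\Big)$$
shows that $A\in\cM$ if and only if $Pn_A(t)=O(\log t)$. Moreover, $Pn_A(t)\le S_A(t)\le2Pn_A(2t)$.

ii) We have $n_V(t)\le2\int_t^{2t}n_V(s)ds/s$. So, for $x=n_V$, the sum is at most $4Pn_V(2^{N+2})=O(N)$. Conversely, denote the suprema by $x_n$. Let $V$ be diagonal, with the eigenvalue $2^{1-n}$ repeated $\lceil2^{n+1}x_n\rceil$ times. Then $n_V\ge x_n$ on $[2^n,2^{n+1}]$, and $V\in\cM$ by i).

iii) Apply ii) to $t\mapsto\int_t^{2t}|h|ds/s$.
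\end{proof}

Constants are $\equiv0$ by ii), so an invariant $\Theta$ vanishes on the elements of $Z$ with bounded support. We may therefore write $\Theta(h)$ for $\Theta(h\chi_{[1,\infty)})$ whenever $M|h|$ is bounded on $[2,\infty)$. Put
$$\kappa_n=\int_{2^{-n}}^{2^{1-n}}|f(s)|\frac{ds}{s^2},\qquad\kappa_n^*=\sup_{m\ge n}\kappa_m,$$
so that \eqref{T} reads $\sum_{n\ge1}\kappa_n^*<\infty$.

\begin{lem}\label{estimate}
Let $A\in\cM^+$. If $\|f\|_*<\infty$ and \eqref{T} holds, then $Mh_{|f|,A}$ is bounded on $[2,\infty)$, and
$$\limsup_{t\to\infty}Mh_{|f|,A}(t)\le3C_A\|f\|_*,$$
where $C_A$ does not depend on $f$.
\end{lem}
\begin{proof}
Put $a_m=\tau(Ae^A(2^{-m-1},2^{-m}])$ for $m\in\mathbb Z$. By Lemma \ref{spaces}, $\sum_{m\le N}a_m\le C_AN$ for $N\ge1$. By Tonelli's theorem,
$$\int_1^{2^N}h_{|f|,A}(t)\frac{dt}t\le\sum_ma_m\int_{2^{-m-1}}^{2^{N-m}}|f(s)|\frac{ds}{s^2}.$$
For $m\le2N$ we bound the last integral by $\|f\|_*$. For $m>2N$ it is a sum of $N+1$ terms $\kappa_n$ with $n>m/2$. Hence
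$$\int_1^{2^N}h_{|f|,A}(t)\frac{dt}t\le2C_AN\|f\|_*+(N+1)\sum_{m>2N}a_m\kappa^*_{\lceil m/2\rceil}.$$
As $\kappa^*$ is nonincreasing, Abel summation gives $\sum_{m\ge1}a_m\kappa^*_{\lceil m/2\rceil}\le2C_A\sum_{n\ge1}\kappa_n^*<\infty$. The tails of this series tend to zero, and $2/\log2<3$.
\end{proof}

We study the formula
\begin{equation}\label{formula}
\Theta(h_{f,A,B})=c(f)\varphi(AB),\qquad A\in\cM^+,\quad B\in\cN,
\end{equation}
first for all symmetric functionals and then for the positive ones.

\begin{thm}\label{alltraces}
Suppose that
\begin{equation}\label{L}
\int_0^\infty|f(s)|(1+|\log s|)\frac{ds}{s^2}<\infty .
\end{equation}
Then \eqref{T} holds, and \eqref{formula} holds for every symmetric functional $\varphi$ on $\cM$. Conversely, if $f\ge0$ satisfies $\|f\|_*<\infty$ and \eqref{T}, and \eqref{formula} holds for every symmetric functional, then \eqref{L} holds.
\end{thm}
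\begin{proof}
Assume \eqref{L}. Then $\sum_n\kappa_n^*\le\sum_mm\kappa_m<\infty$. Define
$$k(s)=\int_0^{2s}|f(u)|\frac{du}{u^2}\quad(s<1/2),\qquad k(s)=\int_{s/2}^\infty|f(u)|\frac{du}{u^2}\quad(s>2),$$
and $k(s)=\|f\|_*$ for $1/2\le s\le2$. Put $G(s)=sk(s)$. By \eqref{L} we have $\|G\|_*<\infty$. Since $k$ is nondecreasing on $(0,1]$, the function $G$ satisfies \eqref{T}.

By \eqref{gbound}, $|g(s')|/s'\le k(s)$ whenever $1/2\le s'/s\le2$. So $|h_{g,A,B}(t)|\le\|B\|h_{G,A}(t')$ for $t,t'\in[2^n,2^{n+1}]$. Averaging over $t'$, we obtain
$$\sup_{[2^n,2^{n+1}]}|h_{g,A,B}|\le\frac{\|B\|}{\log2}\int_{2^n}^{2^{n+1}}h_{G,A}(t)\frac{dt}t .$$
Lemmas \ref{estimate} and \ref{spaces} give $h_{g,A,B}\equiv0$. Now \eqref{fubini} with $a=1$ and \eqref{split} show that
$$R_B(t):=\int_1^th_{f,A,B}(s)\frac{ds}s-c(f)\tau(Ae^A(1/t,\infty)B)=h_{g,A,B}(t)+\mathrm{const}\equiv0 .$$
By \eqref{SAB} and \eqref{rule}, this proves \eqref{formula}.

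For the converse, let $A$ be diagonal, with the eigenvalue $\lambda_j=2^{-2^j}$ repeated $2^j/\lambda_j$ times for each $j\ge0$. Then $S_A(2^N)\le2N$, so $A\in\cM$. Linear functionals separate the points of $Z/Z_0$, so \eqref{formula} forces $R_B\equiv0$ for every $B$. By Lemma \ref{spaces} ii), the continuous seminorms
$$p_N(B)=\frac1N\int_1^{2^N}|R_B(t)|\frac{dt}t$$
on $\cN$ are pointwise bounded. By the uniform boundedness principle, $p_N(B)\le C\|B\|$.

Let $B$ be the eigenprojection for $\lambda_j$, and take $N=2^{j+1}$. The variable $v=t\lambda_j$ runs over $[\lambda_j,1/\lambda_j]$, and
$$|R_B(t)|=2^j\int_{\lambda_j}^vf(s)\frac{ds}{s^2}\quad(v\le1),\qquad|R_B(t)|\ge2^j\int_v^{1/\lambda_j}f(s)\frac{ds}{s^2}\quad(v>1).$$
Integrating against $dv/v$ yields $\int_{\lambda_j}^{1/\lambda_j}f(s)|\log s|s^{-2}ds\le2p_N(B)\le2C$. Let $j\to\infty$.
\end{proof}

For positive functionals, the formula holds whenever its two sides are defined.

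\begin{thm}\label{positive}
Let $\|f\|_*<\infty$. The following conditions are equivalent.
\begin{enumerate}[i)]
\item $\int_1^2\tau(|f|(tA))dt<\infty$ for every $A\in\cM^+$.
\item Condition \eqref{T} holds.
\item $Mh_{|f|,A}$ is bounded on $[2,\infty)$ for every $A\in\cM^+$, and \eqref{formula} holds for every positive symmetric functional $\varphi$ on $\cM$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly iii) implies i).

Suppose that ii) fails. Let $b_j$ be the maximum of $\kappa_m$ over $2^j\le m<2^{j+1}$, attained at $m_j$. Since $\kappa^*_{2^j}\le\sum_{i\ge j}b_i$, we have
$$\infty=\sum_{n\ge1}\kappa_n^*\le\sum_{j\ge0}2^j\kappa^*_{2^j}\le2\sum_{i\ge0}2^ib_i .$$
Let $A$ be diagonal, with the eigenvalue $2^{-m_j}$ repeated $2^{j+m_j}$ times. Then $S_A(2^N)\le2N$, so $A\in\cM$. However,
$$\int_1^2\tau(|f|(tA))\frac{dt}{t^2}=\sum_j2^jb_j=\infty .$$
Thus i) implies ii).

Assume ii). Boundedness is given by Lemma \ref{estimate}. The functions on $[1,\infty)$ with $\sup_{t\ge2}M|h|(t)<\infty$ form a Banach lattice under this norm, and the positive functional $\Theta$ is bounded on it. Since $\Theta(h)=\Theta(h\chi_{[R,\infty)})$ for every $R$, we get
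$$|\Theta(h)|\le C\limsup_{t\to\infty}M|h|(t).$$
The function $f_R=f\chi_{[1/R,R]}$ satisfies \eqref{L}, and $f-f_R$ satisfies \eqref{T}. By Theorem \ref{alltraces} and Lemma \ref{estimate},
$$|\Theta(h_{f,A,B})-c(f_R)\varphi(AB)|=|\Theta(h_{f-f_R,A,B})|\le3CC_A\|B\|\,\|f-f_R\|_* .$$
Letting $R\to\infty$ proves iii).
\end{proof}

\begin{rem}
The functions allowed in \eqref{SZformula} satisfy $|f(s)|\le C\min\{1,s^2\}$, and hence \eqref{L}. For $f(s)=s|\log s|^{-\alpha}\chi_{(0,1/2)}(s)$, formula \eqref{formula} holds for all positive symmetric functionals exactly when $\alpha>1$, and for all symmetric functionals exactly when $\alpha>2$. Condition \eqref{T} does not follow from $\|f\|_*<\infty$: take $\kappa_n=1/n$ when $n$ is a power of $2$, and $\kappa_n=0$ otherwise.
\end{rem}

\section{The exact class of generalised limits}

By Lemma \ref{spaces}, $\gamma\circ M$ is a positive functional on $Z$ for every generalised limit $\gamma$. As in \cite{SZ}, we extend $\xi_\gamma$ from $\cM^+$ to $\cM$ by means of the Jordan decomposition. Call a set \emph{sparse} if it has the form $\bigcup_k[t_k,2t_k]$ with $t_1\ge2$ and $t_{k+1}\ge t_k^2$.

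\begin{thm}\label{limits}
For a generalised limit $\gamma$, the following conditions are equivalent.
\begin{enumerate}[i)]
\item $\xi_\gamma$ is linear on $\cM$.
\item $\xi_\gamma(2A)=2\xi_\gamma(A)$ for all $A\in\cM^+$.
\item $\gamma(\chi_E)=0$ for every sparse set $E$.
\item $\gamma\circ M$ is an invariant functional on $Z$.
\item For every $f$ satisfying $\|f\|_*<\infty$ and \eqref{T},
$$\xi_{\gamma,B,f}(A)=\frac{c(f)}{\Gamma(1+1/q)}\,\xi_\gamma(AB),\qquad A\in\cM^+,\quad B\in\cN .$$
\end{enumerate}
\end{thm}
\begin{proof}
Assume iv), and let $\varphi$ correspond to $\Theta=\gamma\circ M$. Theorem \ref{positive} gives $\xi_{\gamma,B,f}(A)=c(f)\varphi(AB)$. In particular $\xi_\gamma=\Gamma(1+1/q)\varphi$, which proves i) and v). Each of these implies ii); in v), take $f=w_q$ and $B=2$.

Assume ii), and write $h_A=h_{w_q,A}$. Since $h_{2A}(t)=2h_A(2t)$,
$$Mh_{2A}(t)-2Mh_A(t)=\frac2{\log t}\int_t^{2t}h_A(s)\frac{ds}s+o(1).$$
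The last integral is at least $h_A(t)/2\ge n_A(t)/(2e)$. Hence $\gamma(n_A(t)/\log t)=0$ for all $A\in\cM^+$. If $E$ is sparse, then $\sum_{t_k\le t}\log(2t_k)=O(\log t)$. By Lemma \ref{spaces} ii), there is $A\in\cM^+$ with $n_A(t)\ge\chi_E(t)\log t$ for $t\ge1$. Thus $\gamma(\chi_E)=0$, which is iii).

Assume iii), and let $h\in Z_0$. Put $x_n=\sup_{[2^n,2^{n+1}]}|Ph|$, so that $\sum_{n\le N}x_n\le CN$. Fix $\varepsilon>0$. The set $J=\{n\ge1:x_n>\varepsilon n\}$ has at most $2C/\varepsilon$ points in each interval $[2^j,2^{j+1})$. Separating even and odd $j$, we split $J$ into finitely many sequences with $n_{k+1}\ge2n_k$. So $E=\bigcup_{n\in J}[2^n,2^{n+1}]$ is contained in a finite union of sparse sets, and $\gamma(\chi_E)=0$. As $x_n\le Cn$,
$$\frac{|Ph(t)|}{\log t}\le\frac{\varepsilon+C\chi_E(t)}{\log2},\qquad t\ge2 .$$
Since $Mh(t)=(Ph(t)-Ph(1))/\log t$, we get $|\gamma(Mh)|\le\varepsilon/\log2$. This proves iv).
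\end{proof}

\begin{rem}
Let $E$ be sparse and $N\in\mathbb N$. The sets $4^iE$, $0\le i<N$, are pairwise disjoint outside a bounded interval. So every dilation invariant generalised limit satisfies iii), and Theorem \ref{limits} contains \eqref{SZformula}.

Condition iii) is strictly weaker than dilation invariance. By what was just said, the indicators of the sparse sets and of the bounded sets generate a proper ideal of $L_\infty(0,\infty)$. A character vanishing on this ideal is a generalised limit satisfying iii). It is not dilation invariant, because a dilation invariant state takes the value $1/2$ on the indicator of $\bigcup_{n\in\mathbb Z}[4^n,2\cdot4^n)$.
\end{rem}

\end{document}
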